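# Exact Griffiths singularity of the contact process in hierarchical modular networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the contact process on the hierarchical modular networks of Ódor, Dickman and Ódor, whose link probability decays as $2^{-sl}$ with the level $l$. We prove that a Griffiths phase exists for every $s>2$, with directed or symmetric links. This includes small-world networks of infinite topological dimension. The phase begins exactly at infection rate $\lambda=1$, where the exponent of the density decay diverges as
$$\frac{27s}{8}\,(\lambda-1)^{-3}\ln\frac1{\lambda-1}.$$
The constant does not depend on the link density, the base lattice or the link orientation. The same exponent governs the extinction time of a single large network.

## Introduction

Power laws in neuronal activity are often read as evidence that the brain is critical [1]. Quenched disorder offers an explanation that needs no precise tuning. Rare regions can remain active for a time exponential in their size, so the activity decays algebraically over an interval of parameters, the Griffiths phase (GP) [2–4].

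Muñoz, Juhász, Castellano and Ódor proposed that the topology of a network can produce a GP by itself, and conjectured that this requires a finite topological dimension [5]. Moretti and Muñoz applied the idea to hierarchical modular networks [6]. Ódor, Dickman and Ódor simulated the contact process (CP) on a family of such networks, called HMN2d [7], based on those of Kaiser and Hilgetag [8]. They found size-independent power laws for $s=3,4,6$, and concluded that finite dimension and randomly directed links were both needed. Later simulations found GPs in hierarchical networks with small-world edges [9] and in infinite-dimensional networks of loosely coupled modules [10].

Rigorous work has treated Griffiths effects on fragmented graphs [11]. It has also established subcritical phases on geometric graphs [12], trees and locally tree-like graphs [13], one-dimensional networks [14] and networks of communities [15], and has considered degree-dependent rates [16]. We know of no earlier proof of a GP on HMN2d networks, and of no determination of its exponent, even a heuristic one.

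In this work we prove that the GP exists, locate its onset, and find the exact asymptotics of its exponent there. Neither finite dimension nor directed links are needed. Our results concern the lower end of the GP, whereas the simulations of [7] probe its upper end.

## Hierarchical modular networks

The nodes are $0,\dots,N-1$, with $N=4^L$. An *$l$-module* consists of the $4^l$ nodes whose base-4 labels agree except in the last $l$ digits. The *level* of a pair is the least $l$ for which the two nodes share an $l$-module. Pairs of level $l$ are linked independently with probability
$$p_l=\min(1,\,b\,2^{-sl}),\qquad b>0,\quad s>2 .$$
Pairs are ordered in the *directed* model and unordered in the *symmetric* model. At fixed $b$, the mean degree stays bounded exactly when $s>2$.

We add a deterministic *base lattice*, symmetric in the symmetric model. Its in- and out-degrees are at most $D$, and $o(4^l)$ of its links leave any $l$-module, uniformly in the module and in $N$. Examples are a ring of fully connected 1-modules, the square lattice of the planar embedding, and the empty graph. Base links and links with $p_l=1$ are called *fixed*.

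### Topological dimension

Suppose that $s<4$ and that the base lattice connects each module. The argument of Benjamini and Berger [17] then gives a small world. Fix $g\in(s/4,1)$. Two $\lceil gl\rceil$-modules in one $l$-module fail to be linked with probability at most $\exp(-c\,2^{(4g-s)l})$. With probability tending to one, no such failure occurs for any $l\ge C\ln L$. The largest diameter $d_l$ of an $l$-module then obeys $d_l\le 2d_{\lceil gl\rceil}+1$. Since also $d_l\le4^l$, the diameter of the network is at most a power of $\ln N$.

## Contact process

Let $k_x$ be the out-degree of $x$. Put $P(x,y)=1/k_x$ for each link $x\to y$, and $P(x,y)=0$ otherwise. An active node $x$ recovers at rate 1. It sends an *arrow* to $y$, which activates $y$, at rate $\lambda P(x,y)$. The active set is $\xi_t$.

Starting with all nodes active, let $\rho_N(t)$ be the density averaged over runs and networks, and let $\tau_N$ be the extinction time. Write
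$$\varepsilon=\lambda-1,\qquad \alpha_0=\frac{27s}{8}\,\varepsilon^{-3}\ln\frac1\varepsilon .$$

**Theorem 1.** *Consider either model, with any $s>2$, $b>0$ and base lattice. For each $\delta\in(0,1)$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$,*
$$C^{-1}\,t^{-(1+\delta)\alpha_0}\le\rho_N(t)\le C\,t^{-(1-\delta)\alpha_0},$$
*with $C$ independent of $N$ and $t$. The upper bound holds for all $t\ge1$, and the lower bound for $1\le t\le e^{N/C}$.*

**Theorem 2.** *For each $\delta\in(0,1)$ and all small $\varepsilon>0$, with probability tending to one as $N\to\infty$,*
$$N^{(1-\delta)/\alpha_0}\le\tau_N\le N^{(1+\delta)/\alpha_0}.$$

The density increases with $\lambda$. In a large network it therefore decays faster than every power when $\lambda\le1$, and no faster than some power when $\lambda>1$. So the GP begins exactly at $\lambda=1$.

The constant has a simple heuristic origin. In a well-mixed region with $n$ nodes and $nh$ links, repeated arrows along one link reduce the growth rate to $\varepsilon-1/(2h)$. The logarithm of the lifetime is then $n(\varepsilon-1/(2h))^2/2$. Each link costs about $(s/2)\ln h$ in log-probability. The ratio of cost to gain is least at $h\simeq3/(2\varepsilon)$, where it equals $\alpha_0$.

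The proof has three parts. We show that no other region does better, that distant regions cannot cooperate, and that the optimum is attained.

**Conventions.** We fix a small $\eta>0$ and then take $\varepsilon$ small. Constants $c,C$ do not depend on $\eta,\varepsilon,N,t$ unless a subscript says so. "Polynomial" means at most $\varepsilon^{-C_\eta}$. The CP is dominated by the branching random walk (BRW), in which every arrow creates a new particle.

## Lifetime of an arbitrary region

Put $k_0=c_0/\varepsilon$, where $c_0\le1/4$ is an absolute constant chosen in the next section. A node is *heavy* if $k_x\ge k_0$, and *light* otherwise. The set of heavy nodes is $H$.

In the directed model, let $E(S)$ count the out-links of the nodes of $S$, and put $e_x=k_x$. In the symmetric model, let $E(S)$ count the links with an end in $S$, and put $e_x=k_x/2$. For $S\subset H$,
$$|S|k_0/2\le\sum_{x\in S}e_x\le E(S).$$

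**Proposition 1.** *There is a time $T_1\le C_\eta\varepsilon^{-1}\ln(1/\varepsilon)$, depending only on $\varepsilon$ and $\eta$, with the following property on every finite network. For an initial set $A$, let $\Phi(A)=-\ln\mathbb P_A(\xi_{T_1}=\emptyset)$. Let $g(y)$ be the expected number of births at $y$ up to time $T_1$ in the BRW started from $A$. If $A\cap H\subset S\subset H$, then*
$$\Phi(A)\le\Big(\frac4{27}+C\eta\Big)\varepsilon^3E(S)+C\varepsilon^{10}|A|+\sum_{y\in H\setminus S}g(y).\tag{1}$$

We modify the rates so as to force extinction, and bound the relative entropy of the modification. This is in the spirit of the optimal-path theory of extinction [18].

Delete all arrows into $H\setminus S$. Sums below run over the remaining nodes. Use recovery rates $\nu_y=1+\theta_y(t)$ and arrow rates $\beta_{xy}=\lambda(1-\theta_y(t))P(x,y)$. Here $0\le\theta_y\le2\varepsilon$ will be a deterministic function that vanishes for $t\le1$.

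### Pair inequalities

For the modified process put $\rho_y=\mathbb P(y\in\xi_t)$ and, on each link, $m_{xy}=\mathbb P(x\in\xi_t\mid y\notin\xi_t)$. Then
$$\rho_y'=\Psi_y\Big(\rho_y,\sum_x\beta_{xy}m_{xy}\Big),\qquad \Psi_y(r,I)=-\nu_yr+(1-r)I.$$
The forward equation gives, for $m=m_{xy}$,
$$\begin{aligned}m'={}&-\nu_xm-\beta_{xy}m(1-m)+\nu_y\frac{\rho_x-m}{1-\rho_y}\\&-\sum_{z\ne x}\beta_{zy}\operatorname{Cov}(1_{x\in\xi},1_{z\in\xi}\mid y\notin\xi)+\sum_{z\ne y}\beta_{zx}\mathbb P(z\in\xi,\,x\notin\xi\mid y\notin\xi).\end{aligned}$$

We use a theorem of van den Berg, Häggström and Kahn [19, Section 3]. From a deterministic initial state, $\xi_t$ is positively associated, and it remains so when conditioned on given nodes being inactive at time $t$. This follows from their directed percolation inequality by discretizing time, so the rates may depend on position and time.

Hence $m\le\rho_x$, the covariances are nonnegative, and the last probability is at most $(1-m)m_{zx}$. Therefore
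$$m'\le-\nu_xm+(1-m)\Big(\sum_{z\ne y}\beta_{zx}m_{zx}-\beta_{xy}m\Big)+\nu_y\frac{\rho_x-m}{1-\rho_y}.\tag{2}$$
Comparison arguments of this kind at the single-node level appear in [20].

### A stationary profile

Put $\gamma_x=1/\max(k_x,k_0/2)$. In the symmetric model put $\gamma_{xy}=\gamma_y$ if both ends of the link have degree at least $k_0/2$. In all other cases put $\gamma_{xy}=0$. On a link $x\to y$ we have $\gamma_x\le P(x,y)$ and $\gamma_{xy}\le P(y,x)$. Both are $O(\varepsilon)$, and so is $\sum_xP(x,y)\gamma_{xy}$. Define
$$c_{xy}(u)=(\tfrac12-\eta)(\gamma_xu_x+\gamma_{xy}u_y),\qquad \hat u_y=\min(u_y,2\varepsilon),\qquad\sigma_y=\varepsilon^{10}\big(\rho_y(1)+1/N\big).$$
For nonempty $A$, $\sum\sigma_y\le3\varepsilon^{10}|A|$. Let $u>0$ solve
$$u_y(1+\hat u_y-\eta\varepsilon)=\lambda\sum_xP(x,y)\big(u_x-c_{xy}(u)\big)+\sigma_y.\tag{3}$$

To construct $u$, move the terms containing $\gamma_{xy}u_y$ to the left and iterate from zero. The iterates increase. Summing over $y$ gives $\sum u_y(\hat u_y-(1+\eta)\varepsilon)\le\sum\sigma_y$, so they are bounded and converge. Equation (3) implies
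$$u_y\ge\sigma_y/2,\qquad(1-C\varepsilon)u_y-\sigma_y\le\sum_xP(x,y)u_x\le(1+C\varepsilon)u_y.\tag{4}$$

Put $q_y=1/(2e_y)$ on $S$, and $q_y=1/(2k_0)$ on light nodes. Summing (3) gives
$$\sum_yu_y\big(\hat u_y-(1+\eta)\varepsilon+(1-3\eta)q_y\big)\le2\sum_y\sigma_y.\tag{5}$$
In the directed model this follows from $\gamma_y\ge2q_y$. In the symmetric model we also use (4), which gives
$$\sum_{x,y}P(x,y)\gamma_{xy}u_y\ge(1-C\varepsilon)\sum_{x\in S}\frac{u_x}{k_x}-\frac1{k_0}\sum_y\sigma_y-\frac1{k_0}\sum_{k_y<k_0/2}u_y .$$
The nodes in the last sum have $\gamma_y=2/k_0$, which covers this loss.

The bracket in (5) is at least $\varepsilon/2$, except at nodes of $S$ with $u_y<2\varepsilon$. Each exceptional node contributes at least $-4\varepsilon^2$. Hence
$$\sum_yu_y\le C\varepsilon^2E(S)+C\varepsilon^9|A|.\tag{6}$$

### Forced extinction

Let $v=2\varepsilon/3$. For $t\ge1$ put $w_y=z(t)u_y$, where
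$$z(1)=8\varepsilon^{-10},\qquad \frac{z'}z=-v(1-z)_+-\frac{\eta\varepsilon}4,\qquad 2\theta_y=(\hat u_y-\hat w_y)_++v(1-z)_+ .$$
Define $T_1$ by $z(T_1-1)=\varepsilon^{10}$. Write $c_{xy}=c_{xy}(w)$. For a large constant $M$ we claim that, for $t\ge1$,
$$\text{(i) }\rho_x<w_x,\qquad\text{(ii) }\rho_x<\frac{(1+M\varepsilon)w_x}{1+w_x/2},\qquad\text{(iii) }m_{xy}<\bar m_{xy}:=w_x-(1-w_y)_+c_{xy}.$$

These hold at $t=1$, because (4) gives $w_x>4\rho_x$ and $c_{xy}\le0.6\,w_x$. Consider the first time at which one of them becomes an equality. By (3) and (4),
$$\bar I_y:=\sum_x\beta_{xy}\bar m_{xy}\le(1-\theta_y)(1+\hat u_y-\eta\varepsilon)w_y+C\varepsilon w_y\min(w_y,1).$$
In particular $\bar I_y\le(1+C\varepsilon)w_y$. If $w_y\le1$, expansion gives
$$\Psi_y(w_y,\bar I_y)\le w_y\big(-2\theta_y+\hat u_y-\hat w_y-\eta\varepsilon+O(\varepsilon^2)\big)<w_y'.\tag{7}$$
This excludes equality in (i).

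At equality in (ii) we have $(1-\rho_x)w_x\le\rho_x/(1+M\varepsilon)$. Thus $\rho_x'\le-M\varepsilon\rho_x/2$. The bound in (ii) has logarithmic derivative at least $-\varepsilon$, so this case is excluded too.

Suppose that equality holds in (iii). Since $m_{xy}\le\rho_x<w_x$, we must have $w_y<1$, and so $c_{xy}\le C\varepsilon(w_x+1)$. Combining $w_x-c_{xy}\le\rho_x$ with (ii) now gives $w_x=O(\sqrt\varepsilon)$. Also $(\rho_x-m_{xy})/(1-\rho_y)\le c_{xy}$. Hence (2) gives
$$m_{xy}'\le\Psi_x(\bar m_{xy},\bar I_x)-(1-\bar m_{xy})(\beta_{xy}\bar m_{xy}+\beta_{yx}\bar m_{yx})+\nu_yc_{xy}.$$
By (7), the first term is at most $w_x'+(1+o(1))c_{xy}$. Since $c_{yx}=c_{xy}$ whenever $\gamma_{xy}>0$,
$$\beta_{xy}\bar m_{xy}+\beta_{yx}\bar m_{yx}\ge(1-O(\varepsilon))\frac{c_{xy}}{1/2-\eta}.$$
Therefore $m_{xy}'\le w_x'-3\eta c_{xy}$. But $\bar m_{xy}'\ge w_x'-\varepsilon c_{xy}$, a contradiction. The claim follows.

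### The entropy cost

Multiplying a jump rate $r$ by $1\pm\theta$ costs relative entropy $(1+O(\theta))r\theta^2/2$ per unit time. The mean recovery and activation rates of $y$ are both at most $(1+C\varepsilon)w_y$. So the total entropy up to time $T_1-1$ is at most
$$\mathcal H=(1+C\varepsilon)\sum_y\int\theta_y^2w_y\,dt+\sum_{y\in H\setminus S}g(y),$$
where the last sum pays for the deleted arrows.

Only $z<1$ contributes to the integral, and there $dt\le|dz|/(vz(1-z))$. If $u_y\le2\varepsilon$, then $2\theta_y=(1-z)(u_y+v)$. Otherwise we use $(2\varepsilon-zu_y)_+\le2\varepsilon(1-z)$ and $\int_0^1(2\varepsilon-zu_y)_+dz=2\varepsilon^2/u_y$. The result is
$$\int\theta_y^2w_y\,dt\le\varepsilon^2F(u_y/\varepsilon),\qquad F(x)=\begin{cases}x(3x+2)^2/48,&x\le2,\\5/2+x/12,&x>2.\end{cases}$$

The constant $4/27$ comes from the inequality
$$F(x)+x\big(1-\min(x,2)\big)\le\min\big(13x/12,\ \sqrt{8x/27}\,\big).\tag{8}$$
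On $[0,2]$ the left side equals $x(9x^2-36x+52)/48$, which gives the first bound. The function $x(9x^2-36x+52)^2$ has critical points $2/3$ and $26/15$. Its maximum on $[0,2]$ is $2048/3$, attained at $2/3$, which gives the second bound. For $x>2$ the left side of (8) decreases.

On light nodes use $q_y\ge2\varepsilon$. On $S$ use $\sqrt{8x/27}\le x/(2\varepsilon e_y)+4\varepsilon e_y/27$. In both cases
$$\varepsilon^2F(u_y/\varepsilon)\le u_y(\hat u_y-\varepsilon+q_y)+\tfrac4{27}\varepsilon^3e_y1_{y\in S}.$$
Summing and applying (5) and (6) shows that $\mathcal H$ is bounded by the right side of (1).

In the last unit of time, the original process dies out from $\xi$ with probability at least $3^{-|\xi|}$. Jensen's inequality and (i) give $\Phi(A)\le\mathcal H+\varepsilon^{10}\ln3\sum u_y$. By (6) the last term can be absorbed. This proves Proposition 1. ∎

## Separation of rare regions

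A long-lived region sends activity far into the network, where it meets other regions. We now show that this does not change the leading exponent. Put
$$a_i=(1-i\eta)\frac s2\ln\frac1\varepsilon\quad(i=1,2,3),\qquad\alpha=\frac{a_3}{(4/27+C\eta)\varepsilon^3}=(1-O(\eta))\alpha_0,$$
where $C$ is the constant in (11) below.

**Proposition 2.** *For the CP started at one node $o$, the average of $\exp(\alpha\Phi(\xi_t)+\varepsilon^6|\xi_t|)$ over runs and networks is bounded uniformly in $N$, $o$ and $t$.*

### Excursions

Consider the CP in which heavy nodes send no arrows. An *excursion* from $x$ is a run of this process started by one arrow from $x$ to a uniform out-neighbour. Denote its law by $Q_x$, its duration by $d$, and its number of arrows, including the first, by $R$.

Start from one light node with out-links. With probability at least $c/k_0$, it sends exactly two arrows before time 1, both to the same neighbour, and nothing else happens in the BRW. So the mean population of the CP at time 1 is at most $e^\varepsilon-c/k_0$. Choose $c_0$ so that this is at most $1-\varepsilon$. From any other node the mean is $e^{-1}$.

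A process started from several nodes is dominated by independent copies started from each of them. Thus $\mathbb P(d>j)\le(1-\varepsilon)^j$.

The population and the number of arrows during one time unit have uniform exponential moments, by comparison with a Yule process. A second-order expansion shows that, for small $c$, $\exp(c\varepsilon|\xi_j|+\varepsilon^3\cdot\text{arrows up to time }j)$ is a supermartingale. Therefore, on every network,
$$\mathbb E\,e^{\varepsilon d/2}\le3,\qquad\mathbb E\,e^{\varepsilon^3R}\le2.\tag{9}$$

### A reversible dominating process

The next construction adapts an idea used on trees, where a node is kept active until its descendants have recovered [13, 21].

Fix the network and put $\kappa=\eta\varepsilon/4$. At each $x\in H\cup\{o\}$, let excursions $\omega$ arrive with Poisson intensity $\lambda e^{\kappa d(\omega)}Q_x(d\omega)\,dt$. Give each an independent Poisson clock of rate $\kappa$. Call an excursion *genuine* if its clock does not ring during its duration. Genuine excursions arrive with intensity $\lambda Q_x(d\omega)\,dt$.

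We build the CP from them. An active heavy node launches its genuine excursions, and so does $o$ during its first active period. A node activated by an excursion follows that excursion's recovery time, and its arrows if the node is light. This gives the correct transition rates.

Now define a collection $\Gamma_t$ of excursions, initially empty. A node is *covered* if it is $o$, or if it is heavy and is visited by a member of $\Gamma_t$. The rules are:

- An excursion arriving at a covered node is added. It *owns* the heavy nodes that it covers and that were not covered just before.
- When its clock rings, an excursion is removed, unless another member starts at or visits a node that it owns.

A genuine member stays for at least its duration. By induction, every active node other than $o$ is visited by a member of $\Gamma_t$.

The dynamics depends only on the starting nodes, heavy visited sets and owned sets of the members. Each allowed removal reverses an addition, and conversely. Detailed balance therefore holds for the measure that gives $j$ excursions, with an admissible assignment of owners, the weight
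$$\frac1{j!}\prod_{i=1}^j\frac\lambda\kappa\,e^{\kappa d(\omega_i)}Q_{x_i}(d\omega_i).$$
The empty state has weight one. By reversibility, the law of $\Gamma_t$ is bounded above by this measure. Moreover, every starting node is connected to $o$ through members, because its owner is older and is still present.

Compare this with the following *exploration*. Launch a Poisson number of independent excursions from $o$, with mean $\lambda/\kappa$. Do the same once from each newly visited heavy node. Let $\Lambda$ be the set of visited nodes, including $o$. From now on $d$ and $R$ denote totals over all these excursions, so $|\Lambda|\le1+R$.

The exploration assigns a collection the same weight, without the factors $e^{\kappa d(\omega_i)}$ and with a factor $e^{-\lambda/\kappa}$ for each launching node. If $n_y$ excursions visit $y$, there are at most $n_y\le\varepsilon^{-4}e^{\varepsilon^4n_y}$ choices for its owner, and $\sum n_y\le R$. Hence, for every increasing $f\ge0$,
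$$\mathbb Ef(\xi_t)\le\mathbb E\Big[\big(\varepsilon^{-4}e^{\lambda/\kappa}\big)^{|\Lambda\cap H|+1}e^{\kappa d+\varepsilon^4R}f(\Lambda)\Big].\tag{10}$$

### Sampling the region

Extend the exploration by running $M_2=\lceil e^{\varepsilon T_1}\varepsilon^{-6}\rceil$ independent random walks from each node of $\Lambda$. They use the kernel $P$ and make $M_1=\lceil\varepsilon^{-2}\rceil$ steps, stopping at nodes without out-links. Both numbers are polynomial. Let $S'$ be the set of all heavy nodes visited.

Let $\pi(y)$ be the sum, over $x\in\Lambda$, of the probability that one walk from $x$ visits $y$. Then $y\in H$ belongs to $S'$ with probability at least $1-e^{-M_2\pi(y)}$. Apply Proposition 1 with $A=\Lambda$ and
$$S=\{y\in H:M_2\pi(y)\ge\ln(1/\eta)\}.$$
Each link counted in $E(S)$ is counted in $E(S')$ with probability at least $1-\eta$.

The expected number of births of generation $j$ at $y$ is at most
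$$e^{\varepsilon T_1}\,\mathbb P\big(\mathrm{Poisson}(\lambda T_1)\ge j\big)\sum_{x\in\Lambda}P^j(x,y).$$
Generations $j>M_1$ contribute at most $\varepsilon^{10}|\Lambda|$ in total. For $y\in H\setminus S$, the other generations contribute at most $e^{\varepsilon T_1}M_1\pi(y)\le C_\eta\varepsilon^4\,\mathbb P(y\in S')$. Since $|S'|\le2E(S')/k_0$,
$$\Phi(\Lambda)\le\Big(\frac4{27}+C\eta\Big)\varepsilon^3\,\mathbb E_{\rm walks}E(S')+C\varepsilon^{10}|\Lambda|.\tag{11}$$

The function $\Phi$ is increasing. Insert (11) in (10), apply Jensen's inequality to the walks, and average over networks. Splitting according to $r=|S'|$ and using Hölder's inequality bounds the quantity in Proposition 2 by
$$\sum_{r\ge0}e^{C_\eta(r+1)/\varepsilon}\ \mathbb E\big[1_{|S'|=r}\,e^{(\kappa d+3\varepsilon^4R)/\eta}\big]^{\eta}\ \mathbb E\big[1_{|S'|=r}\,e^{a_2E(S')-\varepsilon^4R}\big]^{1-\eta}.\tag{12}$$
At most $r+1$ nodes launch excursions on the event $|S'|=r$. So (9) bounds the first expectation by $e^{C\lambda(r+1)/\kappa}\le e^{C_\eta(r+1)/\varepsilon}$.

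### Averaging over networks

Reveal the network as it is explored. On first visiting a node, inspect its out-links. Number the nodes in order of *discovery*, starting with $o$, where a node is discovered when it first appears as an out-neighbour of a visited node. For a deterministic set $I$ of $r$ indices, let $S_I$ be the set of discovered nodes with these indices. We claim that
$$\mathbb E\,e^{a_1E(S_I)}\le\exp\big(Cr\varepsilon^{-(1-\eta)}\big).\tag{13}$$

To see this, inspect each node of $S_I$ as soon as it is discovered, without passing the information to the exploration. In the directed model its out-links have not yet been inspected. In the symmetric model, its only random links already found present are the discovering link and links to earlier members of $S_I$. The latter have already been counted. Each node thus contributes a conditional factor at most
$$e^{(D+1)a_1}\prod_l(1+p_le^{a_1})^{4^l}\le\exp\big(Ca_1+Ce^{2a_1/s}\big).$$
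The last bound follows by splitting the product at $2^{sl}=e^{a_1}$, and uses $s>2$. Since $e^{2a_1/s}=\varepsilon^{-(1-\eta)}$, this proves (13).

The number of discovered nodes is at most a polynomial times $1+R$, plus $2E(S')$. So there is $\zeta>0$, with $1/\zeta$ polynomial, such that the index set $I$ of $S'$ satisfies
$$\zeta\max I\le1+\varepsilon^4R+E(S').$$
Also $E(S')\ge rk_0/2$ and $\sum_{|I|=r}e^{-\zeta\max I}\le\zeta^{-r}$. Summing (13) over $I$ bounds the second expectation in (12) by
$$e\,\zeta^{-r}\exp\Big(Cr\varepsilon^{-(1-\eta)}-(a_1-a_2-1)\frac{rk_0}2\Big)\le e\,\exp\Big(-c\eta\,\frac r\varepsilon\ln\frac1\varepsilon\Big).$$
For small $\varepsilon$ the series (12) converges. This proves Proposition 2. ∎

### Upper bounds in Theorems 1 and 2

Whenever $\Phi(\xi_{jT_1})\le(1-\eta)\ln t$, the process dies in the next period of length $T_1$ with probability at least $t^{\eta-1}$. Proposition 2 therefore gives, from any single node,
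$$\mathbb P(\xi_t\ne\emptyset)\le C_{\varepsilon,\eta}\,t^{1-(1-\eta)\alpha}+(1-t^{\eta-1})^{\lfloor t/T_1\rfloor}.$$
It also shows that the event $|\xi_t|>\ln^2t$ contributes less than any power of $t$ to $\mathbb E|\xi_t|$. Hence $\mathbb E|\xi_t|\le C_{\varepsilon,\eta}\,t^{2-(1-\eta)\alpha}$.

By additivity, $\rho_N(t)$ is at most the average of $\mathbb E|\xi_t|$ over the starting node. Taking $\eta$ small gives the upper bound in Theorem 1. The upper bound in Theorem 2 follows from $\mathbb P(\tau_N>t)\le N\rho_N(t)$.

## Optimal rare regions

Put $h=3/(2\varepsilon)$ and $T=\ln^2(1/\varepsilon)$. Choose $n=4^l$ in $[\varepsilon^{-5/2},4\varepsilon^{-5/2})$, and call an $l$-module a *block*. In this section $P$ is restricted to one block, with the degrees of the full network. Write $K_t=e^{t(\lambda P-1)}$ and $\ell(x)=1-\sum_yP(x,y)$.

**Lemma 3.** *One can prescribe $(1+o(1))nh$ links in a block, all present with probability at least $\exp[-(1+o(1))nh\frac s2\ln\frac1\varepsilon]$, with the following property. Suppose that the block has exactly these links, the fixed links, and extra links of bounded in- and out-degree, of which $O(1)$ leave it. Then the positive entries of $P$ are of order $\varepsilon$, and its column sums are $1+O(\varepsilon)$. Moreover $\ell(x)=O(\varepsilon)$, $\sum_x\ell(x)=o(\varepsilon n)$, and*
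$$K_T(x,y)\le\frac{1+o(1)}n,\qquad\int_0^T\big(K_tPK_t^{\top}P^{\top}+PK_tPK_t^{\top}\big)(x,x)\,dt\le\Big(\frac13+o(1)\Big)\varepsilon.\tag{14}$$

The construction is given in the Supplementary information. The integral measures the loss from collisions between relatives, as in the long-range CP [22].

### Survival in one block

**Lemma 4.** *Let $W=(1-3\eta)\frac29n\varepsilon^2$. Start the CP at one node of such a block, using only arrows inside the block. There is an event, called ignition, that is determined by time $n^3$ and has probability at least $1/n$. For $t\ge n^3$, the probability of ignition together with extinction by time $t$ is at most $3nte^{-W}$.*

*Proof.* Define
$$B=\lambda\int_0^TK_tPK_t^\top dt,\qquad b_1=\lambda\int_0^TK_t\ell\,dt,\qquad Y(\xi)=\sum_{x\in\xi}(1-b_1(x))-\sum_{\substack{x,y\in\xi\\x\ne y}}B(x,y).$$
The entries of $B$ and $b_1$ are $O(\varepsilon T)$. The row and column sums of $B$ are $O(T)$.

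Extend $Y$ to BRW states by summing over pairs of distinct particles. With $\mathsf A=\lambda P-1$,
$$\mathsf A(1-b_1)=\varepsilon-\lambda K_T\ell,\qquad\mathsf AB+B\mathsf A^\top=\lambda(K_TPK_T^\top-P).$$
The CP omits births at occupied nodes, and each of these would raise $Y$ by at most 1. The loss is at most $\lambda\sum_{x,y\in\xi}P(x,y)$, which cancels the term $-P$ above. The generator $\mathcal L$ of the CP thus satisfies
$$\begin{aligned}\mathcal LY\ge{}&\sum_{x\in\xi}\Big[\varepsilon-\lambda K_T\ell(x)-\lambda\sum_yP(x,y)\big(B(x,y)+B(y,x)\big)\Big]\\&-\lambda\sum_{x,y\in\xi}(K_TPK_T^\top)(x,y).\end{aligned}$$
With $v=2\varepsilon/3$, (14) gives
$$\mathcal LY\ge|\xi|\big(v-o(\varepsilon)-(1+o(1))|\xi|/n\big).\tag{15}$$

Call $\xi$ *sparse* if $X_x:=\sum_{y\in\xi}(B(x,y)+B(y,x))\le1/T$ for all $x$. In a sparse state $Y=(1+o(1))|\xi|$, and the jumps of $Y$ are $\pm1+o(1)$. Suppress births whenever $Y\ge y_*:=(v-2\eta\varepsilon)n$. This can only decrease the process. Until sparseness fails, $Y\le y_*+1$ and $|\xi|\le\varepsilon n$.

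*Sparseness rarely fails.* Fix $x$ and put $\psi_0(y)=(B(x,y)+B(y,x))/(\varepsilon T^3)$, which is $O(T^{-2})$. For the BRW started at $y$, let $1+\psi_t(y)$ be the expected product of $1+\psi_0$ over its particles. Then
$$\psi_t'=\mathsf A\psi_t+\lambda\psi_t\,P\psi_t .$$
For $t\le T$ this gives first $\max\psi_t\le2\max\psi_0$, and then $\psi_t\le2K_t\psi_0$.

Use (14) to run the BRW for time $T$ from at most $\varepsilon n$ particles. For times below $T$, use the single initial particle instead. In both cases $\mathbb E\exp(X_x/(2\varepsilon T^3))\le C$. So at any given time, the probability that $X_x>1/(2T)$, with no earlier failure, is at most $\exp(-1/(5\varepsilon T^4))$.

A failure requires a birth from such a state, and births occur at rate at most $\lambda n$. Since $W=O(\varepsilon^{-1/2})$, a union bound over $x$ shows that sparseness fails by time $t$ with probability at most $te^{-W}$.

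*Ignition.* Define ignition as reaching $Y\ge y_*$ by time $n^3$, with no failure. In sparse nonempty states with $Y<y_*$, (15) gives $\mathcal LY\ge\eta\varepsilon$. Initially $Y\ge1/2$, and $Y\le\varepsilon n$ up to the exit from this set of states. By optional stopping, the mean exit time is at most $n/\eta$, and the exit state is nonempty with probability at least $1/(2\varepsilon n)$. Removing failures and exits later than $n^3$ leaves probability at least $1/n$.

*Survival.* Put $\varphi(y)=(v-\eta\varepsilon)y-y^2/(2n)$ and $f=e^{-\varphi(Y)}$. Then $\varphi(y_*)=W$, and $\varphi'\ge\eta\varepsilon$ on $[0,y_*]$. In sparse states with $Y<y_*$, a Taylor expansion and (15) give
$$\frac{\mathcal Lf}f\le|\xi|\big[-\varphi'(\varphi'+\eta\varepsilon-o(\varepsilon))+(1+o(1))\varphi'^2+O(1/n)\big]\le0 .$$
In the other sparse states $\mathcal Lf\le ne^{-W}$. At ignition $f\le e^{-W}$, whereas $f(\emptyset)=1$. So extinction by time $t$ with no failure has probability at most $(1+nt)e^{-W}$. Adding the failure probability proves the lemma. ∎

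### A chain of blocks

Take the first $J$ blocks of a module, where $J$ is arbitrary. In each, prescribe the links of Lemma 3 and a spanning binary tree in both directions. Join the roots of consecutive blocks in both directions. Require every other non-fixed link out of these nodes to be absent. Call this event $\mathcal D$.

The trees and connecting links cost $O(Jn\ln n)$ in log-probability, and the absent links cost $O(Jn)$. Thus
$$\mathbb P(\mathcal D)\ge\exp\Big[-(1+o(1))Jnh\,\frac s2\ln\frac1\varepsilon\Big].\tag{16}$$

**Proposition 5.** *On $\mathcal D$, the CP restricted to the chain and started fully active survives until time $t=e^{(1-4\eta)WJ}$ with probability at least $n^{-J}/2$.*

*Proof.* Use the Poisson graphical construction, and divide time into steps of length $T_2=\lceil e^{\ln^3n}\rceil$. Say that a block is *lit* in a step if its root is active at an integer time from which ignition occurs within that step. Define two bad events.

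- $\mathcal F_{j,i}$: from the root of block $j$, at some integer time of step $i$, ignition occurs, but the process inside that block is extinct at the end of step $i+1$.
- $\mathcal G_{j,i}$: for some node of block $j$, the process started there at the beginning of step $i$ survives inside the block throughout the step, but fails to light block $j$ or one of its neighbours. Here only blocks $j-1,j,j+1$ are used.

By Lemma 4, $\mathbb P(\mathcal F_{j,i})\le p:=e^{-(1-\eta)W}$.

From any active node, activity reaches a specified one of the three roots along the trees in unit time with probability at least $e^{-C\ln^2n}$. Ignition follows with probability at least $1/n$. There are $\lfloor T_2/(n^3+1)\rfloor$ successive attempts in a step, so $\mathbb P(\mathcal G_{j,i})\le e^{-W^2}$.

Call $(j,i)$ *closed* if $\mathcal F_{j,i}$ or $\mathcal G_{j,i+1}$ occurs. If block $j$ is lit in step $i$ and $(j,i)$ is open, then this block and its neighbours are lit in step $i+1$. It suffices to have all blocks lit in step 0, together with open sites $(j_i,i)$ for $0\le i\le I=\lfloor t/T_2\rfloor$ such that $|j_{i+1}-j_i|\le1$. The first event has probability at least $n^{-J}$.

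For the second we use the argument of Lipschitz percolation [23]. Consider walks in $\{0,\dots,J\}\times\{0,\dots,I\}$ that start at $j=0$. They may step from $(j,i)$ to $(j+1,i)$ if the latter is closed, and may always step to $(j-1,i\pm1)$. If no walk reaches $j=J$, then $j_i=1+\max\{j:(j,i)\text{ is reached}\}$ is the required open path.

A self-avoiding walk reaching $j=J$ with $U$ forward steps has $U-J$ backward steps. There are at most $(I+1)9^U$ such walks. Each contains $U$ closed sites, which include every value of $j$ from 1 to $J$. Assign to each of these sites one of the two causes of closure, in at most $2^U$ ways. Suppose that $U'$ have cause $\mathcal G$.

Among the $\mathcal F$ events, keep the larger parity class of steps in each block. This leaves at least $\max(J,U/2)-U'$ independent events. Among the $\mathcal G$ events, one class of $j$ modulo 3 contains at least $U'/3$ independent events. Take the geometric mean of the two resulting bounds, with weights $1-\eta$ and $\eta$. Since $e^{-\eta W^2/3}\le p$, this gives $p^{(1-\eta)\max(J,U/2)}$.

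The probability that no open path exists is therefore at most
$$(I+1)\sum_{U\ge J}18^Up^{(1-\eta)\max(J,U/2)}\le2t\,e^{-(1-3\eta)WJ}\le n^{-J}/2.$$
Subtracting this from $n^{-J}$ proves the proposition. ∎

### Lower bounds in Theorems 1 and 2

Given $t\ge2$, take $J=\lceil\ln t/((1-4\eta)W)\rceil$. Tile the network with modules of size in $[Jn,4Jn)$, and consider one chain in each. This is possible when $N\ge4Jn$. Proposition 5 gives
$$\rho_N(t)\ge\frac{n^{-J}}{8Jn}\min\mathbb P(\mathcal D).$$
Now use (16) and
$$\frac{nh\,(s/2)\ln(1/\varepsilon)}{(2/9)\,n\varepsilon^2}=\alpha_0 .$$
This proves the lower bound in Theorem 1. Bounded times are covered by $\rho_N(t)\ge e^{-t}$.

For Theorem 2 take $t=N^{(1-\delta)/\alpha_0}$, and let $Z$ count the chains on which $\mathcal D$ holds. For small $\eta$, (16) gives $n^{-J}\mathbb EZ\to\infty$.

In the directed model these events are independent. In the symmetric model two of them share only the absent links between the chains, so
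$$\mathbb P(\mathcal D\cap\mathcal D')=\mathbb P(\mathcal D)\,\mathbb P(\mathcal D')\prod(1-p_l)^{-1},$$
with the product over those links. For fixed $\mathcal D$, the excesses of these products over 1 sum to at most $e^{CJn}$, while $\mathbb P(\mathcal D')\le e^{-cJn/\varepsilon}$. Hence $\operatorname{Var}Z\le2\mathbb EZ$, and $Z\ge\mathbb EZ/2$ with probability tending to one.

The processes restricted to different chains are independent. So at least one survives until time $t$, with probability tending to one. This completes both proofs. ∎

## Conclusions

The CP on HMN2d networks has a Griffiths phase for every $s>2$, with power-law bounds that are uniform in the system size. Small-world networks with $2<s<4$ and symmetric links are included. The finite-dimension criterion of [5, 7] and the need for directed links suggested in [7] therefore both fail as statements about the long-time limit. By Theorem 2, the effect is present in a single network and is not produced by averaging.

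The onset is at $\lambda=1$, and the exponent there is $(1+o(1))\alpha_0$. It is attained by chains of nearly regular, well-mixed modules with $3/(2\varepsilon)$ links per node. Nothing changes at $s=4$, where the topological dimension becomes finite.

The power-law upper bound is proved only in a window above $\lambda=1$, where the exponent is large. We have not shown that it extends to the critical point, or that the upper and lower exponents coincide at fixed $\lambda$. The near-critical regime simulated in [7] remains outside these results.

## Supplementary information

### Construction of a block

We prove Lemma 3. Identify the block with the group $\mathbb Z_4^l$ through its base-4 digits. Let $G_0$ be the subgroup formed by the lowest digits, of size $n_0\in[h\ln h,4h\ln h)$. Put $\gamma=(\ln h)^{-1/2}$.

Sample $\lfloor h\rfloor$ independent elements. Each is uniform on $G_0$ with probability $1-\gamma$, and uniform on the whole group otherwise. Discard any element $a$ with $2a=0$, and any element equal to plus or minus another sample. The expected discarded fraction is $O(1/\ln h)=o(\gamma)$.

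Apply Hoeffding's inequality to the $n$ characters, and Markov's inequality to the numbers of discarded elements and of elements outside $G_0$. This yields a set $\mathcal A$ with the following properties.

- $|\mathcal A|=(1+o(1))h$ and $\mathcal A\cap(-\mathcal A)=\emptyset$.
- Only $O(\gamma h)$ elements lie outside $G_0$.
- The average over $\mathcal A$ of a character that is nontrivial on $G_0$ is $o(1)$.
- The average of any nontrivial character has modulus at most $1-\gamma/2$.

Prescribe the links from $x$ to $x+a$, for $a\in\mathcal A$, as ordered or unordered pairs according to the model. A link with $a\in G_0$ costs at most $(s/2)\ln n_0+C$ in log-probability. Each other link costs $O(\ln n)$. This proves the probability bound.

Let $P^0$ and $K^0_t$ be the kernels for these links alone. The degree is $k=|\mathcal A|$ in the directed model and $k=2|\mathcal A|$ in the symmetric model. The remaining links have bounded degrees, and $o(n)$ of them leave the block. This gives the stated bounds on $P$ and $\ell$. It also shows that $P-P^0$ has absolute row and column sums $O(\varepsilon)$.

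### Mixing and collisions

The characters diagonalize $P^0$. Its eigenvalues $\mu_\chi$ are the above averages, or their real parts. Hence
$$K^0_t(x,y)\le e^{\varepsilon t}\big(1/n+e^{-\gamma t/2}\big),$$
which is $(1+o(1))/n$ for $T/3\le t\le T$.

Expand $K_T$ in the Dyson series in $P-P^0$. Each term with at most two perturbations contains an unperturbed interval of length at least $T/3$. These terms sum to at most $(1+o(1))/n$. The remaining terms total $O((\varepsilon T)^3)=o(1/n)$. This proves the first bound in (14).

For $P^0$, the integral in (14) equals
$$\frac1n\sum_\chi\big(|\mu_\chi|^2+\mu_\chi^2\big)\int_0^Te^{2t(\lambda\operatorname{Re}\mu_\chi-1)}dt .$$
The $n/n_0$ characters that are trivial on $G_0$ contribute $O(T/n+1/(\gamma n_0))=o(\varepsilon)$. For every other character the time integral is $1/2+o(1)$.

By Parseval's identity, $n^{-1}\sum|\mu_\chi|^2=1/k$. The sum $n^{-1}\sum\mu_\chi^2$ is the two-step return probability, which is $0$ in the directed model and $1/k$ in the symmetric model. In both models the total is therefore $(1+o(1))/(2h)=(1/3+o(1))\varepsilon$.

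Finally, $K_t-K_t^0$ has absolute row and column sums $O(\varepsilon T)$ for $t\le T$. Each product in (14) contains two factors $P$ or $P^\top$, whose entries are $O(\varepsilon)$. Replacing one factor at a time changes the integral by $O(\varepsilon^2T^2)=o(\varepsilon)$. This proves Lemma 3. ∎
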